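\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\inte}{int}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\sT}{\mathsf T}

\title[Global weak solutions for Euler-$\alpha$ and EPDiff]{Global weak solutions to the Euler-$\alpha$, second-grade fluid and EPDiff equations with large data}
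\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Euler-$\alpha$ equations and the equations of second-grade fluids on $\mathbb T^d$, $d\ge2$, have global weak solutions for every initial datum of finite energy. We prove the same for the EPDiff equations in dimensions two and three with arbitrary $H^2$ data. The solutions are strongly continuous in the energy space. Their energy exceeds its initial value only by an arbitrarily small amount and only on an arbitrarily short time interval. The proof combines convex integration with a regularization by a stress that is small in $L^1$ and yet enforces a bound of Beale--Kato--Majda type. As a consequence, for these equations and data the primal problem in the Brenier--Vorotnikov duality scheme is feasible, and its value does not exceed the one dictated by conservation of energy.
\end{abstract}
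\maketitle

\textbf{MSC [2020] 35D30, 35Q35, 37K58, 76A05, 76B03}

\section{Introduction}

Weak solutions of the incompressible Euler equation are far from unique \cite{DS09,DS10}, but the method that reveals this also solves the Cauchy problem. Wiedemann \cite{W11} found a global weak solution for every datum of finite energy, at the price of an initial jump of the energy. Demmel and Wiedemann \cite{DW26} have recently found one whose energy never exceeds its initial value.

For other conservative equations with a quadratic nonlinearity, Vorotnikov \cite{V22}, following Brenier \cite{B18}, constructed generalized solutions from a dual variational problem. These may violate both the equation and the initial condition. He pointed out that no theorem giving distributional solutions for arbitrary data was known for his examples. He also left open whether the value of the primal problem, the infimum of the time integral of the energy over such solutions, can exceed the value dictated by conservation.

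We address these questions for the Euler-$\alpha$ and EPDiff examples of \cite{V22}, in which the energy controls a full gradient. Let $\Omega=\mathbb T^d$, $d\geq 2$, and $m=u-\Delta u$. The first system is
\begin{equation}\label{e:alpha}
\p_t m+u\cdot\nabla m+(\nabla u)^\top m+\nabla p=\nu\Delta u,\qquad \di u=0,\qquad u(0)=u_0.
\end{equation}
For $\nu=0$ these are the Euler-$\alpha$ equations \cite{HMR98}, and for $\nu>0$ they describe a fluid of second grade. The second system is EPDiff \cite{HM05}, a multidimensional form of the Camassa--Holm equation:
\begin{equation}\label{e:epdiff}
\p_t m+u\cdot\nabla m+(\nabla u)^\top m+m\di u=0,\qquad u(0)=u_0.
\end{equation}
The energy is $K(u)=\frac12\int_\Omega(|u|^2+|\nabla u|^2)$, and we put $K_0=K(u_0)$.

We show that \textbf{every solenoidal $u_0\in H^1$ generates global weak solutions $u\in C([0,\infty);H^1)$ of \eqref{e:alpha}} (\textbf{Theorem \ref{t:alpha}}), and that \textbf{for $d=2,3$ every $u_0\in H^2$ generates such solutions of \eqref{e:epdiff}} (\textbf{Theorem \ref{t:epdiff}}). Given $\epsilon>0$ and a non-constant datum, there are infinitely many solutions with
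\[
K(u(t))\le K_0+\epsilon\quad(0\le t\le\epsilon),\qquad K(u(t))=K_0\quad(t\ge\epsilon).
\]
More generally, every continuous energy profile above a certain threshold is attained. It follows that the primal value is at most $TK_0$ (\textbf{Corollary \ref{c:primal}}), and that a dense set of data has global energy-conserving solutions (\textbf{Corollary \ref{c:dense}}). We do not obtain the exact inequality $K(u(t))\le K_0$ on $(0,\epsilon)$ for all data; see Remark \ref{r:limits}.

The argument for the Euler equation rests on two facts: convex combinations of subsolutions are subsolutions, and so are their mollifications. Both fail here, because the flux contains the term $\p_j(u_j\nabla u)$, which the energy does not bound even as a measure. We proceed in three steps.

First, we add to the equation a dissipative stress that is small in $L^\infty_tL^1_x$ and acts where the compression is largest. The energy identity then bounds the time integral of the maximal compression. The stress derives from a convex translation-invariant functional, so it does not spoil estimates of differences, and the regularity of the datum is propagated for all time. Second, for \eqref{e:alpha}, a further small damping takes an arbitrary $H^1$ datum into $H^2$ instantly. Third, we smooth the resulting subsolution and remove the stress by convex integration. EPDiff has no pressure, so only the stresses in a certain cone can be removed, and all three steps have to respect that cone.

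Let us describe what was known. Classical solutions of \eqref{e:alpha} exist locally in time \cite{S00}, and a continuation criterion is given in \cite{HL06}. Global solutions were known in the plane under additional regularity of the datum \cite{CO84,OS01}, and in three dimensions for $\nu>0$ and small data \cite{CG97}. For large data in three dimensions, one had dissipative solutions in the sense of Lions \cite{V12} and the dual solutions of \cite{V22}. The closest work is that of Beekie and Novack \cite{BN23}. They used intermittent convex integration to construct non-conservative weak solutions of the Euler-$\alpha$ equations, but did not solve the Cauchy problem for arbitrary data of finite energy. Smooth solutions of \eqref{e:epdiff} do break down \cite{LYZ13,LYZ26}. They can be continued as weak solutions when $d=1$ \cite{XZ00,BC07}. We know of no earlier global weak solutions for general large data when $d\ge2$.

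Several of our tools come from elsewhere. The passage from strict subsolutions to solutions follows the pattern of \cite{DS10}, with concentrated profiles as in \cite{BV19,BN23}. A mollification scale that depends on time was used in \cite{DW26}. Two-point functionals of the kind appearing in Lemma \ref{l:apriori} are familiar from \cite{BJ18}.

\subsection*{Plan of the paper}
Section \ref{s:relax} introduces the cone of stresses and the subsolutions. Section \ref{s:ci} turns subsolutions into solutions. Section \ref{s:exist} constructs subsolutions with prescribed initial data. Section \ref{s:appl} contains the main theorems and their consequences.

\subsection*{Basic notation and conventions}
We take $\Omega=\R^d/\mathbb Z^d$. We write $(\nabla u)_{ik}=\p_ku_i$, $(\di M)_i=\p_kM_{ik}$, and $Du$ for the symmetric part of $\nabla u$. For a unit vector $n$, $\Pi_n=I-n\otimes n$. Let $\cA=1-\Delta$ and $(u,w)_1=\int_\Omega(u\cdot w+\nabla u:\nabla w)$. We have set $\alpha=1$; its value plays no role.

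In the \emph{incompressible case} \eqref{e:alpha}, $V$ is the space of solenoidal fields in $H^1$. In the \emph{compressible case} \eqref{e:epdiff}, $V=H^1$ and $\nu=0$. We write $f\doteq0$ if the distribution $f$ on $(0,\infty)\times\Omega$ vanishes on all test fields with values in $V$.

We set $\cR f=2D(\Delta^{-1}f)-(\di\Delta^{-1}f)I$, where $\Delta^{-1}$ annihilates constants. The matrix $\cR f$ is symmetric, and $\di\cR f=f$ if $f$ has zero mean.

\section{The relaxed problem}\label{s:relax}

Put
\begin{gather*}
\sT(G)=GG^\top-G^\top G+\tfrac12|G|^2I,\qquad
F(u)=u\otimes u+\tfrac12|u|^2I+\sT(\nabla u)-\p_j(u_j\nabla u),\\
\cN(u)=\p_t\cA u-\nu\Delta u+\di F(u),\qquad \mathfrak b(u,\varphi)=\int_\Omega F(u):\nabla\varphi .
\end{gather*}
The map $F$ is continuous from $H^1$ to distributions. For smooth $u$ and $\varphi$, integration by parts gives
\begin{equation}\label{e:bform}
\mathfrak b(u,\varphi)=\int_\Omega m\cdot(u\cdot\nabla\varphi-\varphi\cdot\nabla u),\qquad m=\cA u.
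\end{equation}
Equivalently, $\di F(u)=u\cdot\nabla m+(\nabla u)^\top m+m\di u$.

\begin{definition}[Weak solutions]
A \emph{global weak solution} of \eqref{e:alpha} or \eqref{e:epdiff} is a field $u\in C([0,\infty);V)$ with $u(0)=u_0$ and $\cN(u)\doteq0$.
\end{definition}

For orthonormal vectors $a,n$ let
\[
M(a,n)=I+a\otimes a-n\otimes n.
\]
Then $M(a,n)\ge0$, $M(a,n)n=0$ and $\tr M(a,n)=d$. Let $\cC$ be the convex cone generated by these matrices. It is closed, and $|R|\le\tr R$ on $\cC$.

\begin{lemma}[The cone of stresses]\label{l:cone}\mbox{}
\begin{enumerate}
\item[(i)] $I\in\inte\cC$ and $\Pi_n\in\cC$.
\item[(ii)] If $R\in\cC$, then $R-cM(a,n)\in\cC$ for some $a,n$ and some $c\ge d^{-3}\tr R$.
\item[(iii)] If $z\perp n$, $0\le p\le q$ and $|z|^2\le pq$, then $Y=p\,n\otimes n+z\otimes n+n\otimes z+q\,\Pi_n\in\cC$.
\item[(iv)] If $d\in\{2,3\}$, then $a\otimes a+\frac12I\in\inte\cC$ for every unit vector $a$.
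\end{enumerate}
\end{lemma}

\begin{proof}
The matrices $M(a,n)-I$ form a set that is symmetric about $0$ and spans the traceless symmetric matrices. The average of $M(a,n)$ over $a\perp n$ is $\frac d{d-1}\Pi_n$. This gives (i).

By Carath\'eodory's theorem, $R$ is a positive combination of at most $d^2$ generators. Taking the largest coefficient gives (ii).

For (iii), consider a plane containing $n$ and $z$. On it $Y$ has eigenvalues $\lambda_+\ge q\ge\lambda_-\ge0$, with sum $p+q$ and eigenvectors $e_\pm$. On the orthogonal complement $Y$ is multiplication by $q$. Hence
\[
Y=\lambda_-I+(\lambda_+-q)M(e_+,e_-)+(q-p)\Pi_{e_-}.
\]

For (iv), the average of $M(a,n)$ over $n\perp a$ is $2a\otimes a$ if $d=2$, and $\frac32a\otimes a+\frac12I$ if $d=3$. In both cases $a\otimes a+\frac12I$ is a positive combination of this average and $I$.
\end{proof}

\begin{definition}[Strict subsolutions]
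A \emph{strict subsolution} is a smooth pair $(u,R)$ on $(0,\infty)\times\Omega$ such that $u(t)\in V$, $R(t,x)\in\inte\cC$ and $\cN(u)+\di R\doteq0$. Its \emph{energy level} is the function of time
\[
\cE(u,R)=K(u)+\frac1d\int_\Omega\tr R .
\]
\end{definition}

\section{From subsolutions to solutions}\label{s:ci}

The results of this section hold in both cases and for all $d\ge2$.

\begin{proposition}[Removing the stress]\label{p:ci}
Let $(u,R)$ be a strict subsolution. Let $e,\theta$ be continuous functions on $(0,\infty)$ with $e>\cE(u,R)$ and $\theta>0$. Then there is $\bar u\in C((0,\infty);V)$ such that $\cN(\bar u)\doteq0$ and, for all $t>0$,
\[
K(\bar u)=e,\qquad\|\bar u-u\|_{L^\infty}\le\theta,\qquad\|\bar u-u\|_{H^1}^2\le C_d\,(e-K(u)).
\]
\end{proposition}

\begin{lemma}[One step]\label{l:step}
Let $(u,R)$ and $e$ be as above, and put $\Gamma=e-K(u)$. Let $J_0\subset\inte J_1$ be compact intervals in $(0,\infty)$, and let $\delta>0$. There is a strict subsolution $(u+w,R')$, equal to $(u,R)$ for $t\notin J_1$, such that $\cE(u+w,R')<e$ and $|w|\le\delta$. Moreover, $\Gamma'=e-K(u+w)$ satisfies
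\[
\|w\|_{H^1}^2\le3\Gamma\ \text{ and }\ \Gamma'\le2\Gamma\ \text{ on }J_1,\qquad\Gamma'\le(1-c_d)\Gamma\ \text{ on }J_0,
\]
where $c_d>0$ depends only on $d$.
\end{lemma}

\begin{proof}
We may add to $R$ a multiple of $I$ by a smooth non-negative function of $t$ supported in $J_1$. We can therefore assume that $\frac1d\int_\Omega\tr R>\Gamma/2$ on $J_0$, while still $\cE(u,R)<e$. Fix $\mu>0$ such that $R-10\mu I\in\cC$ on $J_1\times\Omega$. We choose parameters $N$, $C_1$, $\kappa$, $\lambda$ in this order.

\emph{Step 1: cells and phases.}
Let $\zeta:\R\to[0,1]$ be smooth and $1$-periodic, zero near the integers, and equal to $1$ outside a set of measure $1/(2d+2)$ per period. Let $\zeta_0:\R\to[0,1]$ be smooth, supported in $\inte J_1$, and equal to $1$ on $J_0$. For a large integer $N$ put
\[
\chi(t,x)=\zeta_0(t)\,\zeta(Nt+Nx_1)\prod_{i=1}^d\zeta(Nx_i).
\]
The hyperplanes $Nt+Nx_1\in\mathbb Z$ and $Nx_i\in\mathbb Z$ cut space-time into disjoint open cells of diameter $O(1/N)$. We only consider the cells that meet the support of $\chi$. For each $t\in J_0$, the function $\chi(t,\cdot)$ equals $1$ on at least half of every cube of the spatial grid.

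In each cell pick a point $y_0=(t_0,x_0)$. By Lemma \ref{l:cone}(ii) there are $a_0,n_0$ and $\gamma_0>0$ with
\[
R(y_0)-2\gamma_0^2M(a_0,n_0)\in\cC,\qquad2\gamma_0^2\ge d^{-3}\tr R(y_0).
\]
In particular, $R(y_0)-\gamma_0^2M(a_0,n_0)-5\mu I\in\cC$. Changing the sign of $a_0$ if necessary, we arrange that $n_0\cdot Du(y_0)a_0\ge0$.

Write $D_t=\p_t+u\cdot\nabla$. On the cell, lifted to $\R\times\R^d$, let $\phi$ be the restriction of the solution of $D_t\phi=0$, $\phi(t_0,x)=n_0\cdot x$. Put $\xi=\nabla\phi$ and $n=\xi/|\xi|$, and let $a$ be the normalization of $\Pi_na_0$. Then $\xi-n_0$ and $a-a_0$ are $O(1/N)$ on the cell. Set
\[
\gamma=\gamma_0\chi^2,\qquad b=\gamma a/|\xi|,\qquad M=M(a,n).
\]
We fix $N$ so large that
\begin{equation}\label{e:cells}
R-\gamma^2M-4\mu I\in\cC,\qquad n\cdot Du\,a\ge-\tfrac12\sqrt\mu
\end{equation}
on each cell, and
\begin{equation}\label{e:gain}
\int_\Omega\gamma^2\,dx\ge\frac1{8d^3}\int_\Omega\tr R\,dx\qquad\text{for }t\in J_0 .
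\end{equation}

\emph{Step 2: the wave.}
Given $\kappa>0$, choose a smooth $1$-periodic function $\psi$ with zero mean such that $\psi'\ge-\kappa$ and $\int_0^1\psi'^2=1$. One may take for $\psi'$ a narrow bump minus its mean. Let $\psi_1$ be a periodic primitive of $\psi$. Periodic profiles are evaluated at $\lambda\phi$ from now on. Define on each cell
\[
w=\lambda^{-2}\di\Big(\psi_1\,\frac{b\otimes\xi-\xi\otimes b}{|\xi|^2}\Big)=\lambda^{-1}\psi\,b+\lambda^{-2}\psi_1\di\frac{b\otimes\xi-\xi\otimes b}{|\xi|^2}.
\]
This field is smooth and solenoidal, and it has zero mean.

Call a vector field \emph{negligible} if it is a finite sum of terms $\lambda^{-l}hf$ and $\di(\lambda^{-l}hY)$. Here $l\ge1$, $h$ is a smooth periodic profile, and $f,Y$ are smooth, independent of $\lambda$ and compactly supported in a cell. By the Schauder estimates, $\cR$ maps a negligible field to a field that is uniformly $O(\lambda^{-1/2})$. If $h$ has zero mean and $h_1'=h$, then
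\begin{equation}\label{e:osc}
hf=\di\big(\lambda^{-1}h_1f\otimes\xi/|\xi|^2\big)-\lambda^{-1}h_1\di\big(f\otimes\xi/|\xi|^2\big)
\end{equation}
is negligible. Consequently,
\begin{equation}\label{e:tang}
\di(hY)\ \text{is negligible whenever $h$ has zero mean and $Yn=0$}.
\end{equation}

Since $D_t\phi=0$ and $b\cdot\xi=0$, we have
\[
\nabla w=\psi'b\otimes\xi+O(\lambda^{-1}),\qquad D_t\nabla w=\psi'D_t(b\otimes\xi)+O(\lambda^{-1}),
\]
and $w$, $D_tw$, $(w\cdot\nabla)\nabla w$ are $O(\lambda^{-1})$. All these remainders are sums of terms $\lambda^{-l}hY$ of the above form. Also $\p_tw=D_tw+w\di u-\di(w\otimes u)$ is negligible, and $\sT(b\otimes\xi)=\gamma^2(M-\frac12I)$. Hence, up to a negligible field,
\begin{equation}\label{e:increment}
\cN(u+w)-\cN(u)=\di\big(\psi'H+\psi'^2\gamma^2(M-\tfrac12I)\big),
\end{equation}
where
\[
H=-D_t(b\otimes\xi)-(\nu+\di u)\,b\otimes\xi+\sT'(\nabla u)[b\otimes\xi].
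\]

From $D_t\xi=-(\nabla u)^\top\xi$ and $b\cdot\xi=0$ we get $\xi\cdot D_tb=\xi\cdot(\nabla u)b$. Direct calculation gives $n\cdot\sT'(\nabla u)[b\otimes\xi]\,n=-b\cdot(\nabla u)\xi$. Therefore
\[
n\cdot Hn=-2\gamma\;n\cdot Du\,a .
\]
Put $z=\Pi_nHn$. Since $b$ contains the factor $\chi^2$, we have $|H|\le C\chi$. Thus $|z|^2\le C'\gamma$, with $C'$ independent of $\psi$ and $\lambda$. The symmetric matrix $\widetilde H=(n\cdot Hn)\,n\otimes n+z\otimes n+n\otimes z$ satisfies $\widetilde Hn=Hn$.

\emph{Step 3: the new stress.}
Let $\chi_1$ be a smooth function with values in $[0,1]$, compactly supported in the union of the cells and equal to $1$ on the support of $\chi$. Set
\[
R''=R-\gamma^2M+\tfrac12\psi'^2\gamma^2I+\psi'\,(C_1\chi_1\Pi_n-\widetilde H).
\]
By \eqref{e:tang} and \eqref{e:increment}, the field $f_\lambda=\cN(u+w)+\di R''-\cN(u)-\di R$ is negligible. It has zero mean. So $R'=R''-\cR f_\lambda$ satisfies $\cN(u+w)+\di R'=\cN(u)+\di R$.

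To see that $R'\in\inte\cC$, write
\begin{gather*}
R'=(R-\gamma^2M-4\mu I)+Y+(\mu I-2\kappa C_1\chi_1\Pi_n-\cR f_\lambda),\\
Y=(3\mu+\tfrac12\psi'^2\gamma^2)I-\psi'\widetilde H+C_1(\psi'+2\kappa)\chi_1\Pi_n .
\end{gather*}
The first bracket lies in $\cC$ by \eqref{e:cells}. The last lies in $\inte\cC$ if $\kappa$ is small and $\lambda$ is large.

Note that $\psi'+2\kappa\ge|\psi'|$. Off the support of $\chi$ it follows at once that $Y\in\cC$. On that support, $Y$ has the form in Lemma \ref{l:cone}(iii), with the vector $-\psi'z$ and
\[
p=3\mu+\tfrac12\psi'^2\gamma^2+2\psi'\gamma\;n\cdot Du\,a,\qquad q=3\mu+\tfrac12\psi'^2\gamma^2+C_1(\psi'+2\kappa).
\]
Where $\psi'\ge0$, the last term of $p$ is at least $-\frac14\psi'^2\gamma^2-\mu$ by \eqref{e:cells}. Where $\psi'<0$, it is at least $-2\kappa\gamma|Du|$, which exceeds $-\mu$ for small $\kappa$. Thus
\[
p\ge2\mu+\tfrac14\psi'^2\gamma^2\ge\sqrt\mu\,|\psi'|\gamma.
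\]
If $C_1\ge C'/\sqrt\mu$ and $C_1\ge2\sup\gamma|Du|$, then $pq\ge\psi'^2|z|^2$ and $p\le q$. Hence $Y\in\cC$.

\emph{Step 4: the energy.}
Let $\lambda\to\infty$. By \eqref{e:osc}, uniformly in time,
\[
\|w\|_{L^\infty}\to0,\qquad(u,w)_1\to0,\qquad\|w\|_{H^1}^2\to\int_\Omega\gamma^2,\qquad\int_\Omega\tr R'\to\int_\Omega\Big(\tr R-\frac d2\gamma^2\Big).
\]
So $\cE(u+w,R')\to\cE(u,R)$ and $\Gamma'\to\Gamma-\frac12\int_\Omega\gamma^2$. For large $\lambda$ we get $\cE(u+w,R')<e$. In particular $\Gamma'>0$, and so $\int_\Omega\gamma^2\le2\Gamma$. The remaining assertions follow from \eqref{e:gain} and from the inequality $\frac1d\int_\Omega\tr R>\Gamma/2$ on $J_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ci}]
Let $J^l=[2^{-l},2^l]$. At step $l\ge1$ apply Lemma \ref{l:step} with $J_0=J^l$, $J_1=J^{l+1}$ and $\delta=2^{-l}\min_{J^{l+1}}\theta$. At a given time $t$, the first step that changes anything at most doubles $\Gamma(t)$, and each later step multiplies it by at most $1-c_d$. Hence the increments satisfy $\sum_l\|w_l(t)\|_{H^1}\le C_d\Gamma(t)^{1/2}$, and the series converges locally uniformly in $t>0$. The gaps tend to zero locally uniformly. So do the $L^1(\Omega)$ norms of the stresses, which are at most $d$ times the gaps. The limit has the required properties.
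\end{proof}

\section{Existence of subsolutions}\label{s:exist}

Throughout this section we assume one of the following:
\begin{equation}\label{e:cases}
\text{incompressible case, }d\ge2,\ u_0\in V;\qquad\text{compressible case, }d\in\{2,3\},\ u_0\in H^2.
\end{equation}
For smooth $u$ define the compression and its maximum by
\[
\mathsf z_u(x,a)=\big(-a\cdot Du(x)\,a-\tfrac12\di u(x)\big)_+,\qquad Z(u)=\max_{x\in\Omega,\,|a|=1}\mathsf z_u(x,a).
\]
Let $J_\tau=1-e^{\tau\Delta}$, and let $\Lambda_\ell=-\Delta(1-\ell^2\Delta)^{-1}$ for $\ell\ge0$. Then
\begin{equation}\label{e:mix}
\Lambda_\ell=\ell^{-2}\int_0^\infty e^{-\tau}J_{\tau\ell^2}\,d\tau\quad(\ell>0),\qquad\Lambda_0=\lim_{\tau\to0}\tau^{-1}J_\tau .
\end{equation}

\begin{lemma}[A priori estimates]\label{l:apriori}
Let $u$ be smooth. With constants depending only on $d$:
\begin{enumerate}
\item[(i)] $|\hat u(k)|\le CZ(u)$ for every $k\ne0$;
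\item[(ii)] $\mathfrak b(u,u)=0$ and $\mathfrak b(u,\cA u)\le Z(u)\|\cA u\|_{L^2}^2$;
\item[(iii)] if $\di u=0$, then $|\mathfrak b(u,\Lambda_\ell u)|\le CZ(u)\,(\Lambda_\ell u,u)_1$ for all $\ell\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $a$, the function $a\cdot Du\,a+\frac12\di u$ has zero mean and is at least $-Z(u)$. Its $L^1$ norm is therefore at most $2Z(u)$. Finitely many of these functions determine $Du$ linearly, so $\|Du\|_{L^1}\le CZ(u)$. This gives (i).

By \eqref{e:bform}, $\mathfrak b(u,u)=0$ and $\mathfrak b(u,m)=-\int_\Omega(m\cdot Du\,m+\frac12|m|^2\di u)$. This gives (ii).

In (iii), $Du$ is traceless, so $\|Du\|_{L^\infty}\le CZ(u)$. By \eqref{e:mix} it suffices to prove the estimate with $J_\tau$ in place of $\Lambda_\ell$. Put $G=\nabla u$ and $Q=GG^\top-G^\top G$. Then
\[
\mathfrak b(u,J_\tau u)=-\int_\Omega(u\cdot\nabla u)\cdot J_\tau u-\int_\Omega(u\cdot\nabla G):J_\tau G+\int_\Omega Q:J_\tau G .
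\]
Let $\Phi_\tau$ be the heat kernel on $\R^d$, and let $\delta_hf(x)=f(x)-f(x-h)$. Double integrals below are over $x\in\Omega$ and $h\in\R^d$. Symmetrization and $\di u=0$ give
\begin{align*}
\int_\Omega f\cdot J_\tau\tilde f&=\frac12\iint\Phi_\tau(h)\,\delta_hf\cdot\delta_h\tilde f,\\
\int_\Omega(u\cdot\nabla f)\cdot J_\tau f&=-\frac14\iint\nabla\Phi_\tau(h)\cdot\delta_hu\;|\delta_hf|^2 .
\end{align*}
Now $\nabla\Phi_\tau=-h\Phi_\tau/(2\tau)$, $|h\cdot\delta_hu|\le\|Du\|_{L^\infty}|h|^2$ and $|h|^2\Phi_\tau/\tau\le C\Phi_{2\tau}$. Also $J_{2\tau}\le2J_\tau$. So both transport terms are bounded by $C\|Du\|_{L^\infty}(J_\tau u,u)_1$.

Finally, let $S$ and $W$ be the symmetric and antisymmetric parts of $G$. Then $Q=2[W,S]$ is symmetric, and
\[
\delta_hQ=2[\delta_hW,S(x)]+2[W(x-h),\delta_hS].
\]
The second commutator is orthogonal to $\delta_hS$. Hence $|\delta_hQ:\delta_hG|\le C\|Du\|_{L^\infty}|\delta_hG|^2$, which bounds the last term.
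\end{proof}

\begin{proposition}[Regular solutions with a small stress]\label{p:relaxed}
Assume \eqref{e:cases}, and let $g:[0,\infty)\to(0,1]$ be continuous and non-increasing. There exist
\[
v\in C([0,\infty);V)\cap L^\infty_{loc}((0,\infty);H^2),\qquad v(0)=u_0,
\]
and a weakly measurable family $R(t)$ of $\cC$-valued measures with $\cN(v)+\di R\doteq0$. The function $\mathsf D(t)=K_0-K(v(t))$ is non-decreasing, and:
\begin{enumerate}
\item[(i)] $\nu\int_0^t\|\nabla v\|_{L^2}^2\le\mathsf D(t)$;
\item[(ii)] $\int_\Omega\tr R(t)\le C_*\eta(t)$, where $\eta(t)=\sqrt{g(t)\mathsf D(t)}+g(t)\min(t,1)$ and $C_*=C_*(d)$;
\item[(iii)] if $u_0$ is not constant, then $\mathsf D(t)\ge c_*g(t)\min(t,t_*)^2$, with $c_*,t_*>0$ independent of $g$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the approximate problem.}
Let $V_j\subset V$ consist of the trigonometric polynomials of degree at most $j$. Equip $\Omega\times\mathbb S^{d-1}$ with the uniform probability measure. By Dini's theorem there is $q=q_j\ge3$ such that $\|\mathsf z_u\|_{L^q}\ge Z(u)-1/j$ whenever $u\in V_j$ and $K(u)\le K_0$. Put
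\[
\Psi(u)=\big(j^{-q}+\|\mathsf z_u\|_{L^q}^q\big)^{1/q}.
\]
This functional is convex, of class $C^2$ on $V_j$, and invariant under translations. Its derivative is
\begin{equation}\label{e:dpsi}
\Psi'(u)[\varphi]=-\int_{\Omega\times\mathbb S^{d-1}}\varpi\,\big(a\otimes a+\tfrac12I\big):\nabla\varphi,\qquad\varpi=\Big(\frac{\mathsf z_u}{\Psi(u)}\Big)^{q-1},
\end{equation}
and $\varpi\ge0$ has integral at most $1$.

Convexity and invariance give $\Psi'(u)[\delta_hu]\ge0$. By \eqref{e:mix}, and by convexity again,
\begin{equation}\label{e:monotone}
\Psi'(u)[\Lambda_\ell u]\ge0,\qquad\Psi'(u)[u]\ge\Psi(u)-\Psi(0)\ge\max\{0,\,Z(u)-2/j\},
\end{equation}
the last inequality being valid when $K(u)\le K_0$.

Next we define a damping operator $\cB(t)$. In the compressible case $\cB=0$. In the incompressible case let $t_k=2^{-k}$ for $k\ge0$, and let $\ell_k\in(0,t_{k+1}]$ be numbers to be chosen independently of $j$. Let $\ell^k(t)$ be the continuous function that equals $\ell_k$ on $[0,t_{k+1}]$, is affine on $[t_{k+1},t_k]$, and vanishes on $[t_k,\infty)$. Put
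\[
\cB(t)=\ell^k(t)\,|(\ell^k)'(t)|\,\Lambda_{\ell^k(t)}\quad\text{on }(t_{k+1},t_k),\qquad\cB(t)=0\quad\text{for }t\ge1.
\]
Then $0\le\cB\le-\Delta$.

We solve for $u=u_j(t)\in V_j$ and a scalar $y=y_j(t)$ the system
\begin{equation}\label{e:galerkin}
\begin{aligned}
(\p_tu,\varphi)_1+\nu\int_\Omega\nabla u:\nabla\varphi&=\mathfrak b(u,\varphi)-gy\,\Psi'(u)[\varphi]-(\cB u,\varphi)_1\qquad(\varphi\in V_j),\\
y'&=\Psi'(u)[u],
\end{aligned}
\end{equation}
where $y(0)=0$ and $u(0)$ is the Fourier truncation of $u_0$. This is an ordinary differential system, measurable in time and locally Lipschitz in the unknowns. We have $y,y'\ge0$. Testing with $\varphi=u$ shows that $K(u)$ does not increase and, since $g$ is non-increasing, that
\begin{equation}\label{e:energy}
K(u(t))+\nu\int_0^t\|\nabla u\|_{L^2}^2+\frac12g(t)y(t)^2\le K_0 .
\end{equation}
So the solution is global. By \eqref{e:monotone},
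\begin{equation}\label{e:bkm}
\int_0^tZ(u)\le y(t)+\frac{2t}j\le\sqrt{2K_0/g(t)}+2t,\qquad g(t)y(t)\le\sqrt{2g(t)\big(K_0-K(u(t))\big)} .
\end{equation}
By \eqref{e:dpsi} and \eqref{e:bkm}, each Fourier coefficient of $u_j$ is Lipschitz in time, uniformly in $j$ and $g$.

\emph{Step 2: regularity.}
In the compressible case take $\varphi=\cA u$ in \eqref{e:galerkin}. Lemma \ref{l:apriori}(ii), \eqref{e:monotone} and \eqref{e:bkm} bound $u_j$ in $L^\infty(0,T;H^2)$ for each $T$.

In the incompressible case take $\varphi=\Lambda_\ell u$. The viscous term, the term with $\Psi'$ and the term with $\cB$ all have a favourable sign. By Lemma \ref{l:apriori}(iii) and \eqref{e:bkm}, for $\ell>0$ and $t\le T$,
\begin{equation}\label{e:tail}
\ell^2(\Lambda_\ell u(t),u(t))_1\le C_T^2\,\omega(\ell)^2,\qquad\omega(\ell)^2:=\ell^2(\Lambda_\ell u_0,u_0)_1 .
\end{equation}
Here $C_T$ depends only on $d$, $K_0$, $T$ and $g(T)$. By dominated convergence, $\omega(\ell)\to0$ as $\ell\to0$.

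Now let $\ell=\ell^k(t)$ vary, and put $\mathsf W_k=(\Lambda_{\ell^k}u,u)_1$. On $(t_{k+1},t_k)$ we have $\p_t\Lambda_{\ell^k}=2\cB\Lambda_{\ell^k}$. The new term in the derivative of $\mathsf W_k$ is therefore cancelled exactly by the damping. Thus $\mathsf W_k'\le CZ(u)\mathsf W_k$ for almost all $t$, and
\[
\mathsf W_k(t)\le C_T^2\,\omega(\ell_k)^2/\ell_k^2\qquad(t\le T).
\]
For $t\ge t_k$ this bounds $u_j(t)$ in $H^2$.

The same estimate shows that the damping is small. Since $\ell^2\Lambda_\ell\le1$, on $(t_{k+1},t_k)$ we have
\[
\|\cB u\|_{H^1}\le|(\ell^k)'|\,\mathsf W_k^{1/2}\le C_{T}\,\omega(\ell_k)/t_{k+1},\qquad\text{with }T=1.
\]
The constant does not depend on the numbers $\ell_k$. We choose them so small that the right-hand side is at most $g(1)t_{k+1}$. Then
\begin{equation}\label{e:damping}
\|\cB(t)u(t)\|_{H^1}\le g(t)\min(t,1).
\end{equation}

\emph{Step 3: the limit.}
In both cases the high-frequency tails of $u_j(t)$ are small in $H^1$, uniformly in $j$ and $t\le T$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T];V)$ for every $T$. The limit $v$ has the stated regularity.

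The last two terms in the first line of \eqref{e:galerkin} equal $\int_\Omega R_j:\nabla\varphi$, where
\[
R_j=gy\int_{\mathbb S^{d-1}}\varpi\,\big(a\otimes a+\tfrac12I\big)+\cR\cA\cB u_j .
\]
By \eqref{e:bkm} and \eqref{e:damping},
\[
\|R_j(t)\|_{L^1}\le C\sqrt{g\,(K_0-K(u_j))}+Cg\min(t,1).
\]
In the compressible case $R_j\in\cC$ by Lemma \ref{l:cone}(iv). In the incompressible case we achieve this by adding $C|R_j|I$, which changes only the pressure. A weak-$*$ limit $R$ of the $R_j$ satisfies the equation and (ii).

Assertion (i) follows from \eqref{e:energy}. For (iii), fix $k\ne0$ with $\hat u_0(k)\ne0$. For large $j$ we have $|\hat u_j(t,k)|\ge\frac12|\hat u_0(k)|$ on an interval $[0,t_*]$ that does not depend on $g$. By Lemma \ref{l:apriori}(i) and \eqref{e:bkm}, $\liminf_jy_j(t)\ge c\min(t,t_*)$. Now use \eqref{e:energy}.
\end{proof}

It remains to smooth $(v,R)$. The mollification error need not lie in $\cC$. In the incompressible case a pressure absorbs it. In the compressible case we absorb it by a divergence-free tensor.

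\begin{proposition}[Smoothing]\label{p:smooth}
Let $v$, $R$, $\eta$ be as in Proposition \ref{p:relaxed}, and let $\theta>0$ be continuous on $(0,\infty)$. There is a strict subsolution $(u^0,R^0)$ such that, for all $t>0$,
\[
\|u^0-v\|_{H^1}\le\theta,\qquad\int_\Omega\tr R^0\le C_*\eta+\theta .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the cost of an error.}
In the incompressible case let $\mathsf k$ be the Dirac mass at $0$, and put $\Theta=\mathsf kI$.

In the compressible case let $\beta=\frac23(d-1)$ and $\mathsf k(x)=|x|^{-\beta}$, where $|x|$ is the distance to $0$ in $\Omega$. Take $f\in C^\infty(0,\infty)$ with $f(r)=r^{-\beta}$ for $r<\frac14$ and $f(r)=0$ for $r>\frac13$. Put
\[
\Theta(x)=f(|x|)I+\frac{|x|f'(|x|)}{d-1}\,\Pi_{x/|x|}+C_2I .
\]
This tensor is integrable. It is divergence-free away from $0$ by direct calculation, and across $0$ because $\beta<d-1$. Near $0$ it equals $\frac23|x|^{-\beta}(a\otimes a+\frac12I)+C_2I$, with $a=x/|x|$. By Lemma \ref{l:cone}(iv), $\Theta-c\,\mathsf kI\in\cC$ for some $c>0$ if $C_2$ is large.

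In both cases $\di(\Theta*h)\doteq0$ for every scalar function $h$. Define
\[
\|\sigma\|_X=\inf\{\|h\|_{L^1}:\ h\ge0,\ |\sigma|\le\mathsf k*h\}.
\]
This norm is monotone and translation invariant, and it is bounded by a multiple of the $L^\infty$ norm. Convolution with an integrable kernel multiplies it by at most the $L^1$ norm of the kernel.

Let $\rho\ge0$ be a Schwartz function on $\R^d$ with integral $1$ and compactly supported Fourier transform. For $0<\delta\le1$ let $\rho_\delta=\delta^{-d}\rho(\cdot/\delta)$, and write $f_\delta=\rho_\delta*f$ for a function $f$ on $\Omega$. With $s=7/8$ we claim that
\begin{equation}\label{e:X}
\big\||f|^2\big\|_X\le C\|f\|_{H^s}^2,\qquad\|f_\delta\|_X\le C\delta^{-2s}\|f\|_{L^1}.
\end{equation}
In the incompressible case $X=L^1$, and there is nothing to prove. In the compressible case $d-\beta<2s$. The kernel of $\cA^{-s/2}$ is $O(|x|^{s-d})$, so the Cauchy--Schwarz inequality gives $|f|^2\le C\,\mathsf k*|\cA^{s/2}f|^2$. The periodization of $\rho_\delta$ is at most $C\delta^{\beta-d}\mathsf k$. This proves \eqref{e:X}. The first inequality also implies $\|f\|_X\le C\|f\|_{H^s}$.

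\emph{Step 2: mollification in space.}
For a smooth function $\delta(t)\in(0,1]$ put $\tilde v(t)=v(t)_{\delta(t)}$. Then $\cN(\tilde v)+\di(R_\delta+\sigma)\doteq0$, where
\[
\sigma=\cR\di\mathsf r-\delta'\,\cR\cA\,\p_\delta v_\delta,\qquad\mathsf r=F(v)_\delta-F(v_\delta).
\]
The tensor $F(v)$ is the sum of $-v\cdot\nabla\nabla v$ and a quadratic form in $U=(v,\nabla v)$. Write each commutator as a covariance with respect to $\rho_\delta(h)\,dh$, and use Young's inequality for the first one. This gives
\[
|\mathsf r|\le C\int_{\R^d}\rho_\delta(h)\big(|\delta_hU|^2+\delta^{-1-s}|\delta_hv|^2\big)\,dh+C\delta^{1+s}\big(|\nabla^2v|^2\big)_\delta .
\]
We have $\|\delta_hU\|_{H^s}\le C|h|^{1-s}\|v\|_{H^2}$ and $\|\delta_hv\|_{H^s}\le C|h|\,\|v\|_{H^2}$. So \eqref{e:X} yields $\|\mathsf r\|_X\le C\delta^{1-s}\|v\|_{H^2}^2$.

The tensor $\mathsf r$ is a trigonometric polynomial of degree $O(1/\delta)$. On such polynomials the zero-order multiplier $\cR\di$ acts by a kernel of $L^1$ norm $O(\log(2/\delta))$. Finally, $\|\cR\cA\p_\delta v_\delta\|_{H^s}\le C\delta^{-s}\|v\|_{H^2}$. Altogether,
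\[
\|\sigma\|_X+\|\tilde v-v\|_{H^1}\le C\big(1+\|v\|_{H^2}^2\big)\Big(\delta^{1/16}+\big|(\delta^{1/8})'\big|\Big).
\]
The norm $\|v(t)\|_{H^2}$ is locally bounded on $(0,\infty)$. Take for $\delta^{1/8}$ a combination, with small positive coefficients, of the members of a locally finite partition of unity. The right-hand side can then be made smaller than any prescribed positive continuous function of $t$.

\emph{Step 3: mollification in time.}
Locally in time, $\tilde v$ and $\sigma$ are continuous functions with values in a fixed finite-dimensional space of trigonometric polynomials. Mollify the equation in time on the support of each member of a locally finite partition of unity, and sum. We obtain smooth fields $u^0$, $R^1$, $\sigma^1$ with $R^1\in\cC$ and
\[
\cN(u^0)+\di(R^1+\sigma^1)\doteq0.
\]
The new errors are included in $\sigma^1$ by means of $\cR$. They have zero mean, since the mean of $v$ is constant. They tend to zero uniformly with the mollification parameters. Since $\eta$ is continuous, we can arrange, for any prescribed continuous $\theta_1>0$, that
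\[
\|u^0-v\|_{H^1}<\theta_1,\qquad\|\sigma^1\|_X<\theta_1,\qquad\int_\Omega\tr R^1<C_*\eta+\theta_1 .
\]

\emph{Step 4: return to the cone.}
For each $t_0$ there is a smooth function $h>0$ on $\Omega$ with $|\sigma^1(t_0)|<\mathsf k*h$ and $\|h\|_{L^1}<\theta_1(t_0)$. To find it, mollify a nearly optimal majorant and add a small constant. Both inequalities persist for $t$ near $t_0$. A partition of unity in time gives a smooth function $h(t,x)>0$ with these properties for all $t$.

Put $R^0=R^1+\sigma^1+C_3\Theta*h$. If $C_3=C_3(d)$ is large, then $R^0\in\inte\cC$ by Lemma \ref{l:cone}(i). The equation is unchanged, and $\int_\Omega\tr R^0\le C_*\eta+C\theta_1$. It remains to take for $\theta_1$ a small multiple of $\theta$.
\end{proof}

\section{Global weak solutions and their energy levels}\label{s:appl}

\begin{theorem}[Euler-$\alpha$ and second-grade fluids]\label{t:alpha}
Let $d\ge2$, $\nu\ge0$ and $\epsilon>0$, and let $u_0\in H^1(\mathbb T^d;\R^d)$ be solenoidal. There is a continuous function $e_*$ on $[0,\infty)$ with
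\[
e_*(0)=K_0,\qquad e_*\le K_0+\epsilon,\qquad e_*<K_0\ \text{ on }[\epsilon,\infty)\ \text{ unless $u_0$ is constant},
\]
such that the following holds.
\begin{enumerate}
\item[(a)] Let $e$ be continuous, with $e(0)=K_0$ and $e>e_*$ on $(0,\infty)$. Then \eqref{e:alpha} has infinitely many global weak solutions with $K(u(t))=e(t)$ for all $t\ge0$.
\item[(b)] Infinitely many global weak solutions satisfy
\[
K(u(t))+\nu\int_0^t\|\nabla u\|_{L^2}^2\le K_0+\epsilon\qquad\text{for all }t\ge0
\]
and, unless $u_0$ is constant, $K(u(t))<K_0$ for all $t\ge\epsilon$.
\end{enumerate}
\end{theorem}

\begin{theorem}[EPDiff]\label{t:epdiff}
Let $d\in\{2,3\}$, $\epsilon>0$ and $u_0\in H^2(\mathbb T^d;\R^d)$. Then the conclusions of Theorem \ref{t:alpha}, with $\nu=0$, hold for \eqref{e:epdiff}.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{t:alpha} and \ref{t:epdiff}]
Apply Proposition \ref{p:relaxed} with a function $g$ such that $g(t)\le g_0^2e^{-2t}$, with equality on $[0,\epsilon/2]$. Here $g_0\in(0,1]$ is small. Put
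\[
e_*=K(v)+C_*\eta=K_0-\mathsf D+C_*\eta .
\]
This function is continuous, and $e_*(0)=K_0$. We have
\begin{equation}\label{e:eta}
\eta(t)\le(\sqrt{K_0}+1)\sqrt{g(t)}\le(\sqrt{K_0}+1)\,g_0e^{-t},
\end{equation}
so $e_*\le K_0+\epsilon$ for small $g_0$.

Suppose that $u_0$ is not constant. By Proposition \ref{p:relaxed}(iii), $\mathsf D(t)\ge\mathsf D(\epsilon/2)\ge\mathsf D_*>0$ for $t\ge\epsilon$. The number $\mathsf D_*$ does not depend on the values of $g$ after time $\epsilon/2$. By \eqref{e:eta} we may take $g(\epsilon)$ so small that $C_*\eta<\mathsf D_*$ on $[\epsilon,\infty)$. Then $e_*<K_0$ there.

Let $e$ be as in (a). Apply Proposition \ref{p:smooth} with a function $\theta\le\eta$ so small that $\cE(u^0,R^0)<e$ on $(0,\infty)$. Proposition \ref{p:ci} gives a field $u\in C((0,\infty);V)$ with $\cN(u)\doteq0$, $K(u)=e$, and
\begin{equation}\label{e:close}
\|u-v\|_{L^2}\le2\theta,\qquad\|u-v\|_{H^1}\le\theta+C\big(e-K(u^0)\big)^{1/2}.
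\end{equation}
The last expression tends to $0$ as $t\to0$. So $u(t)\to u_0$ in $H^1$, and $u$ is a global weak solution. Such solutions can be taken arbitrarily close to $u^0$ in the uniform norm, and none of them equals $u^0$, because $K(u^0)<e$. Hence there are infinitely many. This proves (a).

For (b), take $e$ with $e_*<e\le e_*+\eta$ on $(0,\infty)$, and with $e<K_0$ on $[\epsilon,\infty)$ if $u_0$ is not constant. By \eqref{e:close},
\[
\|\nabla u\|_{L^2}^2-\|\nabla v\|_{L^2}^2=2\big(e-K(v)\big)+\|v\|_{L^2}^2-\|u\|_{L^2}^2\le C\big(1+\sqrt{K_0}\big)\eta .
\]
With Proposition \ref{p:relaxed}(i) this gives
\[
K(u(t))+\nu\int_0^t\|\nabla u\|_{L^2}^2\le K_0+C\big(1+\sqrt{K_0}\big)\Big(\eta(t)+\nu\int_0^t\eta\Big).
\]
By \eqref{e:eta}, the right-hand side is at most $K_0+\epsilon$ if $g_0$ is small.
\end{proof}

In \cite{V22} both systems, with $\nu=0$, are written for the variable $(u,\nabla u)$, with datum $v_0=(u_0,\nabla u_0)$. The primal value $\mathcal I(v_0,T)$ is the infimum of $\int_0^TK$ over the weak solutions on $(0,T)$. It is $+\infty$ if there are none.

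\begin{corollary}[The value of the primal problem]\label{c:primal}
Let $\nu=0$ and assume \eqref{e:cases}. Then $\mathcal I(v_0,T)\le TK_0$ for every $T>0$.
\end{corollary}

\begin{proof}
The weak formulation of \cite{V22} is the identity
\[
\int_0^T\big[(u,\p_t\varphi)_1+\mathfrak b(u,\varphi)\big]\,dt+(u_0,\varphi(0))_1=0 .
\]
It is required for $\varphi\in H^1(0,T;V)$ with $\varphi(T)=0$ for which the coefficients of the quadratic form $\mathfrak b(\cdot,\varphi)$ in $(u,\nabla u)$ are bounded. Our solutions satisfy it for smooth $\varphi$. They satisfy it in general by mollification of $\varphi$, since these coefficients then converge weakly-$*$ in $L^\infty$. For non-constant $u_0$, assertion (b) gives $\int_0^TK\le TK_0+\epsilon^2$, and $\epsilon$ is arbitrary. Constant data are stationary solutions.
\end{proof}

\begin{corollary}[Conservative solutions]\label{c:dense}
Let $\nu=0$. Consider \eqref{e:alpha} with $d\ge2$, or \eqref{e:epdiff} with $d\in\{2,3\}$. The data that generate a global weak solution with constant energy are dense in $V$.
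\end{corollary}

\begin{proof}
Fix a smooth $u_0\in V$ and $\epsilon>0$, and let $v$ and $e_*$ be as in the proof of the theorems. Choose $\tau>0$ with $\|v(\tau)-u_0\|_{H^1}\le\epsilon$. Apply (a) with a profile $e$ that equals $K_0+2\epsilon$ on $[\tau,\infty)$, taking $\theta(\tau)\le\epsilon$. Then $u(\tau+\cdot)$ has constant energy. By \eqref{e:close}, $\|u(\tau)-u_0\|_{H^1}=O(\sqrt\epsilon)$ as $\epsilon\to0$.
\end{proof}

\begin{remark}[Limits of the results]\label{r:limits}
The interval $(0,\epsilon)$ cannot be removed from the statement of Theorem \ref{t:alpha} or Theorem \ref{t:epdiff}. Indeed, let $\nu=0$ and let $u_0$ be smooth. By the usual relative energy argument, a weak solution with $K(u(t))\le K_0$ coincides with the classical one as long as the latter exists. In particular, it cannot lose energy at once.

Two questions remain open. We do not know whether every datum has at least one global weak solution with $K(u(t))\le K_0$ for all $t$, as is the case for the Euler equation \cite{DW26}. We also do not know whether Theorem \ref{t:epdiff} holds for all $H^1$ data, or for $d\ge4$.
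\end{remark}

\begin{thebibliography}{99}
\bibitem{BN23} R.~Beekie and M.~Novack, Non-conservative solutions of the Euler-$\alpha$ equations, \emph{J. Math. Fluid Mech.} 25 (2023).
\bibitem{B18} Y.~Brenier, The initial value problem for the Euler equations of incompressible fluids viewed as a concave maximization problem, \emph{Comm. Math. Phys.} 364 (2018).
\bibitem{BJ18} D.~Bresch and P.-E.~Jabin, Global existence of weak solutions for compressible Navier--Stokes equations: thermodynamically unstable pressure and anisotropic viscous stress tensor, \emph{Ann. of Math.} 188 (2018).
\bibitem{BC07} A.~Bressan and A.~Constantin, Global conservative solutions of the Camassa--Holm equation, \emph{Arch. Ration. Mech. Anal.} 183 (2007).
\bibitem{BV19} T.~Buckmaster and V.~Vicol, Nonuniqueness of weak solutions to the Navier--Stokes equation, \emph{Ann. of Math.} 189 (2019).
\bibitem{CG97} D.~Cioranescu and V.~Girault, Weak and classical solutions of a family of second grade fluids, \emph{Internat. J. Non-Linear Mech.} 32 (1997).
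\bibitem{CO84} D.~Cioranescu and E.~H.~Ouazar, Existence and uniqueness for fluids of second grade, in \emph{Nonlinear partial differential equations and their applications, Coll\`ege de France Seminar VI}, Pitman, 1984.
\bibitem{DS09} C.~De Lellis and L.~Sz\'ekelyhidi Jr., The Euler equations as a differential inclusion, \emph{Ann. of Math.} 170 (2009).
\bibitem{DS10} C.~De Lellis and L.~Sz\'ekelyhidi Jr., On admissibility criteria for weak solutions of the Euler equations, \emph{Arch. Ration. Mech. Anal.} 195 (2010).
\bibitem{DW26} J.~Demmel and E.~Wiedemann, Global existence of admissible weak solutions for the incompressible Euler equations, arXiv:2612.15427 (2026).
\bibitem{HM05} D.~D.~Holm and J.~E.~Marsden, Momentum maps and measure-valued solutions (peakons, filaments, and sheets) for the EPDiff equation, in \emph{The breadth of symplectic and Poisson geometry}, Birkh\"auser, 2005.
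\bibitem{HMR98} D.~D.~Holm, J.~E.~Marsden and T.~S.~Ratiu, The Euler--Poincar\'e equations and semidirect products with applications to continuum theories, \emph{Adv. Math.} 137 (1998).
\bibitem{HL06} T.~Y.~Hou and C.~Li, On global well-posedness of the Lagrangian averaged Euler equations, \emph{SIAM J. Math. Anal.} 38 (2006).
\bibitem{LYZ13} D.~Li, X.~Yu and Z.~Zhai, On the Euler--Poincar\'e equation with non-zero dispersion, \emph{Arch. Ration. Mech. Anal.} 210 (2013).
\bibitem{LYZ26} W.~Luo, Z.~Yin and P.~Zheng, Blow-up phenomena and ill-posedness for the 2D Euler--Poincar\'e equations, arXiv:2611.29927 (2026).
\bibitem{OS01} M.~Oliver and S.~Shkoller, The vortex blob method as a second-grade non-Newtonian fluid, \emph{Comm. Partial Differential Equations} 26 (2001).
\bibitem{S00} S.~Shkoller, Analysis on groups of diffeomorphisms of manifolds with boundary and the averaged motion of a fluid, \emph{J. Differential Geom.} 55 (2000).
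\bibitem{V12} D.~Vorotnikov, Global generalized solutions for Maxwell-alpha and Euler-alpha equations, \emph{Nonlinearity} 25 (2012).
\bibitem{V22} D.~Vorotnikov, Partial differential equations with quadratic nonlinearities viewed as matrix-valued optimal ballistic transport problems, \emph{Arch. Ration. Mech. Anal.} 243 (2022).
\bibitem{W11} E.~Wiedemann, Existence of weak solutions for the incompressible Euler equations, \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 28 (2011).
\bibitem{XZ00} Z.~Xin and P.~Zhang, On the weak solutions to a shallow water equation, \emph{Comm. Pure Appl. Math.} 53 (2000).
\end{thebibliography}

\end{document}
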